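\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{a4wide,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\coh}{\cat{Coh}}
\newcommand{\ko}{\mathcal O}
\newcommand{\kp}{\mathcal P}
\newcommand{\glpiu}{\widetilde{GL}{}^+(2,\RR)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Stability conditions on curves via the Euler form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

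\begin{abstract}
We give a short proof of Macr\`{\i}'s theorem that the stability manifold of a smooth projective curve of positive genus is a single free orbit of $\glpiu$. An inequality for the Euler form of a hereditary category produces one stable torsion sheaf, and one is enough. The same inequality shows that the stability manifolds of the projective line and of the generalized Kronecker quivers are connected and simply connected.
\end{abstract}

\maketitle

\section{Introduction}

Bridgeland \cite{Brid1} attached to a triangulated category a complex manifold of stability conditions, acted on by the universal cover $\glpiu$ of $GL^+(2,\RR)$. He showed that the locally finite numerical stability conditions on an elliptic curve form a single free orbit. Macr\`{\i} extended this to every curve of positive genus \cite[Theorem 2.7]{Mac}.

Macr\`{\i}'s proof first establishes that all skyscraper sheaves and all line bundles are semistable, and then that they are stable. Both steps rest on a lemma of Gorodentsev, Kuleshov and Rudakov \cite[Lemma 7.2]{GKR}, which controls the cohomology sheaves in a triangle $Y\to E\to X$ with $\Hom^{\leq 0}(Y,X)=0$. The exposition \cite{Huy} and the recent generalization \cite{Kaw} take the same route. Fu, Li and Zhao \cite{FLZ} obtain the stability of points differently, from Polishchuk's theorem that $\mathrm{Pic}^0$ acts trivially on stability conditions.

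The proof given here needs neither of these results, and it does not pass through the stability of points or of line bundles. It rests on two observations. The first is Lemma \ref{lem:euler}: in a hereditary category, if $S$ is stable, has the maximal phase occurring in $E$, and satisfies $\chi(S,E)>0$, then $\chi(S,S)>0$. No vector bundle in positive genus has $\chi(S,S)>0$, so taking $E=\ko_x$ shows that \emph{some} torsion sheaf is stable. The second is that a single stable torsion sheaf already determines the heart.

The other main result of \cite{Mac} is that the stability manifold of the quiver $P_n$, with two vertices and $n$ parallel arrows, is connected and simply connected \cite[Theorem 4.5]{Mac}. The case $n=2$ is that of $\PP^1$. We deduce this from the same lemma, with a simple injective representation in place of $\ko_x$. Classical reflection functors then replace the theory of exceptional sequences, mutations and gluing of $t$-structures. Finer results on the complex structure of these manifolds are in \cite{O,DK2}, and general acyclic quivers are treated in \cite{OW}.

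Several ingredients are borrowed. The idea that destabilizing factors should be rigid goes back to Mukai \cite{Muk}; for hereditary categories see \cite[Lemma 4.2]{Mac} and \cite{DK1}. The maximal isotypic subobject used in Lemma \ref{lem:euler} is a standard device \cite[\S 1.1]{Huy}. The normalization of the central charge is the one in \cite{Brid1,Mac}, and locating the heart by comparing stable objects with points is the method of \cite[Lemma 10.1]{Brid2}. The open cover of $\Stab(P_n)$ and the use of the Seifert--van Kampen theorem are Macr\`{\i}'s, and our construction of its charts follows \cite{O}. What is new, to our knowledge, is the argument by Lemma \ref{lem:euler} and the reduction to one torsion sheaf.

\medskip

Section \ref{sec:hereditary} recalls the general facts we need, proves the lemma, and gives the entire proof for curves of positive genus. Section \ref{sec:quivers} deals with the quivers $P_n$ and the projective line. We work over $\CC$.

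\section{Stability conditions on hereditary categories}\label{sec:hereditary}

Let $\cat A$ be an essentially small $\CC$-linear abelian category in which $\Hom$ and $\Ext^1$ are finite dimensional and $\Ext^{\geq 2}=0$. The Euler form $\chi=\dim\Hom-\dim\Ext^1$ is bilinear on $K(\cat A)$, and every object of $D^b(\cat A)$ is a direct sum of shifts of objects of $\cat A$.

We use the definitions of \cite{Brid1}. A \emph{stability condition} $\sigma=(Z,\kp)$ on $D^b(\cat A)$ is given by a homomorphism $Z\colon K(\cat A)\to\CC$ and full additive subcategories $\kp(\phi)$, $\phi\in\RR$, whose nonzero objects are called \emph{semistable} of phase $\phi$. One requires that $Z$ sends these objects into $\RR_{>0}e^{i\pi\phi}$, that $\kp(\phi+1)=\kp(\phi)[1]$, and that $\Hom(\kp(\phi),\kp(\psi))=0$ for $\phi>\psi$. Moreover every $E\neq0$ must have a Harder--Narasimhan (HN) filtration, with semistable factors of decreasing phases $\phi^+(E),\dots,\phi^-(E)$.

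As in \cite{Brid1,Mac}, we consider \emph{locally finite} stability conditions: for some $\varepsilon>0$, the extension closures $\kp((\phi-\varepsilon,\phi+\varepsilon))$ have finite length. Then each $\kp(\phi)$ is an abelian category of finite length, and its simple objects are called \emph{stable}. We shall use four formal consequences of the definitions.

\begin{enumerate}
\item[(a)] If $E\not\cong F$ are stable and $\Hom(E,F)\neq0$, then $\phi(E)<\phi(F)$. Equality is excluded by Schur's lemma.
\item[(b)] Every $E\neq0$ is an iterated extension of stable objects with phases in $[\phi^-(E),\phi^+(E)]$. There are nonzero maps $S\to E$ and $E\to S'$ with $S$, $S'$ stable of phases $\phi^+(E)$, $\phi^-(E)$: take a simple subobject of the first HN factor and a simple quotient of the last.
\item[(c)] A stable object is indecomposable, hence a shift of an indecomposable object of $\cat A$.
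\item[(d)] Each $\kp((t,t+1])$ is the heart of a bounded $t$-structure. If it contains $\cat A$ or is contained in $\cat A$, it equals $\cat A$. Indeed, the cohomology filtration of an object for the smaller heart is also its cohomology filtration for the larger one.
\end{enumerate}

A stability condition is determined by $Z$ and any one of these hearts \cite[Proposition 5.3]{Brid1}. The topology on the set of stability conditions is given by a generalized metric for which the functions $\sigma\mapsto\phi_\sigma^\pm(E)$ are continuous, and autoequivalences act by isometries \cite[\S 8]{Brid1}. An element of $\glpiu$ is a pair $(G,f)$, where $G\in GL^+(2,\RR)$ and $f\colon\RR\to\RR$ is increasing, with $f(\phi+1)=f(\phi)+1$ and $G(e^{i\pi\phi})\in\RR_{>0}e^{i\pi f(\phi)}$. It acts, continuously, by $(Z,\kp)\mapsto(G^{-1}\circ Z,\kp\circ f)$.

\begin{lemma}\label{lem:euler}
Fix a locally finite stability condition on $D^b(\cat A)$. Let $S,E\in\cat A$ be nonzero, with $S$ stable of phase $\phi^+(E)$. If $\chi(S,E)>0$, then $\chi(S,S)>0$.
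\end{lemma}

\begin{proof}
Let $F\in\kp(\phi(S))$ be the first HN factor of $E$. Among the subobjects of $F$ in $\kp(\phi(S))$ that are iterated extensions of copies of $S$, choose a maximal one $Y$. Then $Y\in\cat A$ and $[Y]=m[S]$ with $m\geq0$. We have $\Hom(S,F/Y)=0$, since a nonzero map would be injective and would let us enlarge $Y$. The cone $X$ of $Y\to E$ is an extension of $F/Y$ and semistable objects of smaller phase, so $\Hom(S,X)=0$. The exact sequence
$$\Hom(S,Y)\to\Hom(S,E)\to 0\to\Ext^1(S,Y)\to\Ext^1(S,E)$$
now gives $\chi(S,E)\leq\chi(S,Y)=m\,\chi(S,S)$.
\end{proof}

\subsection{Curves of positive genus}

Let $C$ be a smooth projective curve of genus $g\geq1$, and let $\cat A=\coh(C)$. We write $\Stab(C)$ for the space of locally finite stability conditions that are \emph{numerical}, meaning that $Z(E)$ is a linear function of $\rk E$ and $\deg E$. It contains slope stability $\sigma_0$, whose heart $\kp((0,1])$ is $\coh(C)$ and whose central charge is $Z_0=-\deg+i\rk$ \cite[Example 5.4]{Brid1}. Below, ``stable'' always refers to the stability condition under consideration.

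An indecomposable sheaf on $C$ is a vector bundle or a torsion sheaf. For a vector bundle $V\neq0$ and a torsion sheaf $T\neq0$ we have $\Ext^1(V,T)=0$, and Riemann--Roch gives
\begin{equation}\label{eq:RR}
\chi(V,T)=-\chi(T,V)=\rk V\cdot\deg T>0,\qquad \chi(V,V)=(1-g)(\rk V)^2\leq0.
\end{equation}

\begin{theorem}[Macr\`{\i}; Bridgeland for $g=1$]\label{thm:curves}
The group $\glpiu$ acts freely and transitively on $\Stab(C)$. Hence $\Stab(C)\cong\glpiu\cong\CC\times\mathbb H$, where $\mathbb H$ is the upper half plane.
\end{theorem}

\begin{proof}
Let $\sigma=(Z,\kp)\in\Stab(C)$. Some vector bundle is stable, by (b) and (c), because $\ko_C$ has nonzero rank. Some torsion sheaf is stable too. Indeed, fix $x\in C$ and a nonzero map $S\to\ko_x$ with $S$ stable of phase $\phi^+(\ko_x)$. If $S=V[k]$ for a vector bundle $V$, then $k=0$ because $\Ext^1(V,\ko_x)=0$, and \eqref{eq:RR} contradicts Lemma \ref{lem:euler}. So $S$ is a shift of a torsion sheaf.

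For any stable vector bundle $V$ and any stable torsion sheaf $T$, there are nonzero maps $V\to T$ and $T\to V[1]$ by \eqref{eq:RR}. Hence (a) gives
\begin{equation}\label{eq:phases}
\phi(V)<\phi(T)<\phi(V)+1.
\end{equation}
Fix one such pair $V_0,T_0$. By \eqref{eq:phases}, $(Z(V_0),Z(T_0))$ is a positively oriented real basis of $\CC$. So is $(Z_0(V_0),Z_0(T_0))$. Since $Z$ is numerical, it follows that $Z=G\circ Z_0$ with $G\in GL^+(2,\RR)$. Acting by a suitable lift of $G$, we may assume that $Z=Z_0$ and $\phi(T_0)=1$.

Now \eqref{eq:phases} with $T=T_0$ puts the phase of every stable vector bundle in $(0,1)$. With $V=V_0$ it puts the phase of every stable torsion sheaf $T$ in $(0,2)$, and this phase is $1$ since $Z_0(T)<0$. By (c), the stable objects with phase in $(0,1]$ are therefore sheaves. Thus $\kp((0,1])\subseteq\coh(C)$ by (b), equality holds by (d), and $\sigma=\sigma_0$. This proves transitivity.

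If $(G,f)$ fixes $\sigma_0$, then $G=1$ because it fixes $Z_0$, and $f=\mathrm{id}$ because it fixes the phase of $\ko_x$. The orbit map is thus a continuous bijection. Its inverse is continuous, since $(G,f)$ is recovered from $Z=G\circ Z_0$ and $\phi(\ko_x)=f(1)$. Finally, $\log|Z(\ko_x)|+i\pi\phi(\ko_x)\in\CC$ and $-Z(\ko_C)/Z(\ko_x)=G(i)/G(1)\in\mathbb H$ are global holomorphic coordinates.
\end{proof}

\section{Quivers with two vertices and the projective line}\label{sec:quivers}

\subsection{Representations and reflections}

Fix $n\geq1$ and let $\cat A$ be the category of finite dimensional representations of $P_n$. An object $M$ consists of $n$ linear maps $M_1\to M_2$, and its dimension vector is $(a,b)=(\dim M_1,\dim M_2)$. The simple objects are $I$, of dimension vector $(1,0)$, which is injective, and $L$, of dimension vector $(0,1)$, which is projective. We have
$$\Hom(M,I)=M_1^*,\quad \Hom(L,M)=M_2,\quad \Ext^1(I,L)=\CC^n,\quad \chi(M,M)=a^2+b^2-nab,$$
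and an exact sequence
\begin{equation}\label{eq:canonical}
0\to L^{\oplus b}\to M\to I^{\oplus a}\to0.
\end{equation}
In particular, for $M$ indecomposable, $\Hom(M,I)\neq0$ unless $M\cong L$, and $\Hom(L,M)\neq0$ unless $M\cong I$.

Reversing the arrows of $P_n$ gives $P_n$ again. The reflection functor of Bernstein, Gelfand and Ponomarev therefore induces an exact autoequivalence $\Phi$ of $D^b(\cat A)$, with the following properties \cite{BGP,Hap}. First, $\Phi L\cong I[-1]$. Second, let $M$ be indecomposable of dimension vector $(a,b)$. If $M\not\cong L$, then $\Phi M$ is a representation of dimension vector $(na-b,a)$. If $M\not\cong I$, then $\Phi^{-1}M$ is a representation of dimension vector $(b,nb-a)$.

Let $\Gamma$ be the group generated by $\Phi$ and the shift. The next lemma is classical.

\begin{lemma}\label{lem:reflect}
If $M\in\cat A$ is indecomposable and $\chi(M,M)>0$, then $\gamma M\cong L$ for some $\gamma\in\Gamma$.
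\end{lemma}

\begin{proof}
This is clear if $M$ is simple. Otherwise $a,b>0$ and $nab<a^2+b^2$. If $a\geq b$ this gives $nb-a<a$, and if $b\geq a$ it gives $na-b<b$. So $\Phi^{-1}$ or $\Phi$ lowers $a+b$, and we conclude by induction.
\end{proof}

\subsection{The stability manifold}

Let $\Stab(P_n)$ be the space of locally finite stability conditions on $D^b(\cat A)$. We need two more general results of Bridgeland.

\begin{enumerate}
\item[(e)] Since $\cat A$ has finite length, any $Z$ that sends $I$ and $L$ into $\{re^{i\pi\phi}: r>0,\ t<\phi\leq t+1\}$ is the central charge of a unique stability condition with $\kp((t,t+1])=\cat A$ \cite[Propositions 2.4 and 5.3]{Brid1}.
\item[(f)] Let $\sigma=(Z,\kp)\in\Stab(P_n)$. Suppose that $|Z'|/|Z|$ is bounded on the $\sigma$-semistable objects for every homomorphism $Z'\colon K(\cat A)\to\CC$. Then the central charge is a local homeomorphism from a neighbourhood of $\sigma$ to $\Hom(K(\cat A),\CC)=\CC^2$, and it defines the complex structure there \cite[Theorem 1.2 and \S 6]{Brid1}.
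\end{enumerate}

Set
$$\Theta=\{\sigma\in\Stab(P_n): I\text{ and }L\text{ are stable}\},\qquad W=\{\sigma\in\Theta:\phi(I)\leq\phi(L)\}.$$

\begin{remark}\label{rmk:two}
(i) If $\sigma\in W$, the only stable objects are the shifts of $I$ and $L$. Indeed, any other stable representation $M$ would have nonzero maps $L\to M$ and $M\to I$, forcing $\phi(L)<\phi(I)$.

(ii) If $I$ is not stable, there is a stable representation $N$ with $\phi(N)+1=\phi^-(I)$. Indeed, (b) and (c) give a nonzero map $I\to N[k]$, with $N\in\cat A$ stable, $k\in\{0,1\}$ and $\phi(N)+k=\phi^-(I)$. For $k=0$ this map would be an isomorphism, since $I$ is simple and injective and $N$ is indecomposable. Dually, if $L$ is not stable, there is a stable representation $N$ with $\phi(N)-1=\phi^+(L)$.
\end{remark}

\begin{proposition}\label{pro:cover}
If $I$ is not stable for $\sigma\in\Stab(P_n)$, then $\gamma\sigma\in W$ for some $\gamma\in\Gamma$.
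\end{proposition}

\begin{proof}
Take a nonzero map $S\to I$ with $S$ stable of phase $\phi^+(I)$. Since $I$ is injective, $S\in\cat A$ and $\chi(S,I)>0$. By Lemmas \ref{lem:euler} and \ref{lem:reflect}, $\gamma S\cong L$ for some $\gamma\in\Gamma$.

Let $N$ be a stable representation with $\phi(N)+1=\phi^-(I)$, as in Remark \ref{rmk:two}(ii). Then $\phi(S)\geq\phi(N)+1$, so $\Hom(S,N)=\Ext^1(S,N)=0$ by (a). Hence no shift of $L$ has a nonzero map to the indecomposable object $\gamma N$, and so $\gamma N\cong I[j]$ for some $j$. Since $\Hom(N,S[j+1])\cong\Ext^1(I,L)\neq0$, we have $j\geq-1$. Thus $I$ and $L$ are $\gamma\sigma$-stable, and
\[\phi_{\gamma\sigma}(I)=\phi_\sigma(N)-j\leq\phi_\sigma(S)=\phi_{\gamma\sigma}(L).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:chart}
The set $\Theta$ is open. The functions $u=\log|Z(I)|+i\pi\phi(I)$ and $v=\log|Z(L)|+i\pi\phi(L)$ map it biholomorphically onto $\{(u,v)\in\CC^2:\im(u-v)<\pi\}$.
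\end{lemma}

\begin{proof}
We claim that $\Theta$ is defined by the open condition $\phi^+(I)<\phi^-(L)+1$. This holds on $\Theta$ by (a), since $\Ext^1(I,L)\neq0$. Outside $\Theta$, take $N$ as in Remark \ref{rmk:two}(ii). If $I$ is not stable, then $\Hom(L,N)\neq0$, so $\phi^-(L)\leq\phi(N)=\phi^-(I)-1$. If $L$ is not stable, then $\Hom(N,I)\neq0$, so $\phi^+(I)\geq\phi(N)=\phi^+(L)+1$. In both cases the condition fails, which proves the claim.

Next we show that $(u,v)$ is bijective, checking local finiteness afterwards. A point of the target prescribes $Z$ and phases $\alpha$, $\beta$ for $I$, $L$, with $\alpha<\beta+1$.

Suppose that $\beta\leq\alpha$, and choose $t$ with $\alpha,\beta\in(t,t+1]$. Any stability condition in $\Theta$ with these data has $\kp((t,t+1])=\cat A$, by \eqref{eq:canonical} and (d). By (e) there is exactly one with this heart and central charge, and the simple objects $I$ and $L$ are stable for it.

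Suppose that $\alpha<\beta$. Uniqueness follows from Remark \ref{rmk:two}(i). For existence, give $I[j]$ phase $\alpha+j$ and $L[j]$ phase $\beta+j$, and let $\kp(\phi)$ consist of the direct sums of those of these objects that have phase $\phi$. The only nonzero maps between two distinct such objects go from $I[j]$ to $L[j+1]$, and they raise the phase. Shifts and direct sums of the sequences \eqref{eq:canonical} provide HN filtrations. So we get a stability condition in which $I$ and $L$ are stable.

In both cases there is $c>0$ with $|Z(M)|\geq c(a+b)$ for every stable representation $M$ of dimension vector $(a,b)$. In the first case this is because $Z(I)$ and $Z(L)$ lie in a common open half plane through the origin, and in the second because $M$ is $I$ or $L$. Consequently the additive function $\re(e^{-i\pi\phi}Z)$ is at least $c/2$ on the nonzero objects of $\kp((\phi-\frac14,\phi+\frac14))$, which gives local finiteness. The same estimate bounds $|Z'|/|Z|$ on stable objects, hence on semistable ones. By (f), the map $(e^u,e^v)\colon\Theta\to\CC^2$ is locally biholomorphic. Its continuous lift $(u,v)$ is therefore locally biholomorphic as well as bijective.
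\end{proof}

\begin{theorem}[Macr\`{\i}]\label{thm:quivers}
For every $n\geq1$, the space $\Stab(P_n)$ is a complex manifold of dimension $2$, and it is connected and simply connected. In fact it is contractible.
\end{theorem}

\begin{proof}
Let $O=\bigcap_{\gamma\in\Gamma}\gamma\Theta$. Since $L$ lies in the $\Gamma$-orbit of $I$, this is the set of stability conditions for which every $\gamma I$ is stable. By Proposition \ref{pro:cover}, every point outside $O$ lies in some $\gamma W$. In particular the open sets $\gamma\Theta$ cover $\Stab(P_n)$. Also $O\cap W=\emptyset$ by Remark \ref{rmk:two}(i), since $\Phi I$ has dimension vector $(n,1)$.

Suppose that $\gamma W$ meets $\Theta$. By Remark \ref{rmk:two}(i), $\gamma I$ and $\gamma L$ are shifts of $I$ and $L$ in some order. Now $\Ext^*(L,I)=0$, while $\Ext^*(I,L)$ is nonzero and concentrated in degree $1$. So $\gamma I\cong I[j]$ and $\gamma L\cong L[j]$ for a single $j$, whence $\gamma W=W$ and $\gamma\Theta=\Theta$.

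It follows that $O=\Theta\setminus W$, and that any two distinct translates of $\Theta$ meet exactly in $O$. In the coordinates of Lemma \ref{lem:chart}, both $\Theta$ and $O=\{0<\im(u-v)<\pi\}$ are nonempty convex open subsets of $\CC^2$. Hence $\Stab(P_n)$ is a connected complex manifold of dimension $2$, and it is simply connected by the Seifert--van Kampen theorem. Moreover all finite intersections in our cover are nonempty and contractible. By the nerve theorem \cite[Corollary 4G.3]{Hat}, the metrizable space $\Stab(P_n)$ is homotopy equivalent to the nerve of the cover, which is a full simplex.
\end{proof}

Beilinson's equivalence between $D^b(\coh(\PP^1))$ and the derived category of $P_2$ \cite{Beil} now settles the case of genus zero.

\begin{corollary}
The stability manifold of $\PP^1$ is contractible. In particular it is connected and simply connected.
\end{corollary}

\end{document}
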